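\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Comparing log-concave and Gaussian vectors\\ via a monotone quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan and Lehec proved that the expected norm of an isotropic log-concave vector in $\RR^n$ exceeds that of a standard Gaussian vector by a factor of at most $C\tau_n\sqrt{\log n}$, where $\tau_n$ is a third moment parameter. We give a short proof of this theorem, with $C=7$. We replace the norm by a convex function with bounded Laplacian, and check by differentiation that one explicit quantity decreases along the heat flow. No stochastic calculus or stopping argument is needed, and the only result quoted is Pr\'ekopa's theorem. As an application of the first step, we obtain a similar comparison for every vector satisfying a Poincar\'e inequality.
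\end{abstract}

\section{Introduction}

The expected norm of a Gaussian vector is well understood, and a natural way to estimate the expected norm of another random vector is to compare it with the Gaussian one. This note is about such a comparison for log-concave vectors.

Let us fix the terminology. We work in $\RR^n$ with $n\geq2$, and $\Gamma$ is a standard Gaussian vector. A random vector is \emph{log-concave} when it has a density whose logarithm is concave (the value $-\infty$ is allowed), and \emph{isotropic} when it is centered with identity covariance. The comparison is expressed in terms of the parameter
\begin{equation}\label{tau}
\tau_n^2=\sup_X\,\sup_{|\theta|=1}\,\sum_{i,j=1}^n\bigl(\EE[X_iX_j\langle X,\theta\rangle]\bigr)^2 ,
\end{equation}
where $X$ ranges over the isotropic log-concave vectors of $\RR^n$. Taking independent centered exponential coordinates and $\theta=e_1$ shows that $\tau_n\geq2$.

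Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1]{EL} with an explicit constant.

\begin{theorem}[Eldan--Lehec]\label{main}
For every isotropic log-concave vector $X$ in $\RR^n$ and every norm $\Vert\cdot\Vert$,
\[
\EE\Vert X\Vert\leq 7\sqrt{\log n}\,\tau_n\,\EE\Vert\Gamma\Vert .
\]
The same holds for the gauge of any convex body containing $0$ in its interior.
\end{theorem}

\begin{remark}
It is now known that $\tau_n^2\leq8$, by work of Letwin \cite{Le}; see also Chen and Klartag \cite{CK}. The resulting factor $\sqrt{\log n}$ is optimal, as exponential coordinates and the $\ell_\infty$ norm show. Bizeul and Klartag \cite{BK} proved the reverse comparison, and Bizeul \cite{Bi} used Theorem~\ref{main} to obtain the sharp bound on the mean width of isotropic convex bodies. None of these results is needed below.
\end{remark}

The proof in \cite{EL} writes $X$ as the limit of a martingale, by solving the stochastic localization equation. The martingale is stopped when its quadratic variation gets large, and is then compared with $\Gamma$ by an inequality of Maurey. The probability of stopping is controlled by an operator norm estimate quoted from \cite[Section~3]{E}, and Borell's lemma handles the event that stopping occurs. Recently Brazitikos \cite{Br} recovered the theorem from a much more general coupling result. His argument uses the Kannan--Lov\'asz--Simonovits (KLS) theorem, matrix concentration and again a stopping procedure.

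We deduce Theorem~\ref{main} from the following additive inequality.

\begin{theorem}\label{additive}
Let $X$ be an isotropic log-concave vector in $\RR^n$ and let $u\colon\RR^n\to\RR$ be a smooth convex function with $\Delta u\leq1$. Then
\[
\EE u(X)\leq u(0)+12\,\tau_n^2\log n .
\]
\end{theorem}

The deduction takes a few lines, because the Gaussian smoothing of a norm has bounded Laplacian. Since this bound holds at every point, there is no exceptional event to remove, and the inequalities of Maurey and Borell are not needed. To prove Theorem~\ref{additive} we evaluate $u$ at the conditional expectation of $X$ given a noisy observation. We then add an explicit correction, defined in~\eqref{defpsi}, which makes the expectation monotone in the noise level. This correction replaces the estimate quoted from~\cite{E}.

The reduction and the correction are the contributions of this note. The other ingredients are known, although we prove them here. The measures of Section~\ref{construction} are those of Eldan's localization \cite{E}, in the version of Lee and Vempala \cite{LV}. Their description as conditional laws can be found in \cite{EM,KP,KL}. The idea of controlling $\tr(A^p)$, for a covariance matrix $A$ and $p\approx\log n$, by means of $\tau_n$ is Eldan's, and Lemma~\ref{trace} is a form of his computation. The bound on the Laplacian of a smoothed norm is used in online learning, see Abernethy, Lee, Sinha and Tewari \cite{ALST}.

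The same reduction gives a comparison which does not require log-concavity.

\begin{proposition}\label{poincare}
Let $X$ be a centered random vector in $\RR^n$ such that $\var g(X)\leq C_P\,\EE|\nabla g(X)|^2$ for some $C_P>0$ and all smooth Lipschitz functions $g$. Then for every norm
\[
\EE\Vert X\Vert\leq2\sqrt{C_P\bigl(1+\log(n+1)\bigr)}\;\EE\Vert\Gamma\Vert .
\]
\end{proposition}

Section~\ref{construction} constructs the correction term, and Section~\ref{proof} proves the two theorems. Section~\ref{application}, on which they do not depend, proves Proposition~\ref{poincare}. We write $|x|$ for the Euclidean norm, and $\Vert A\Vert_{op}$ and $\Vert A\Vert_{HS}$ for the operator and Hilbert--Schmidt norms. For functions of $(t,y)\in[0,\infty)\times\RR^n$, the symbols $\nabla$, $\Delta$ and $\partial_k$ refer to the variable $y$.

\section{The heat flow construction}\label{construction}

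In this section $X$ is isotropic and log-concave, with a compactly supported density $f$. For $t\geq0$ and $y\in\RR^n$ set
\[
\Lambda(t,y)=\log\int_{\RR^n}e^{\langle x,y\rangle-t|x|^2/2}f(x)\,dx,
\qquad
\mu_{t,y}(dx)=e^{\langle x,y\rangle-t|x|^2/2-\Lambda(t,y)}f(x)\,dx .
\]
Each $\mu_{t,y}$ is a log-concave probability measure. Differentiating under the integral shows that its barycenter is $a=\nabla\Lambda$, its covariance matrix is $A=\nabla^2\Lambda$, and its centered third moments are the $\partial_kA_{ij}$. In particular $A$ is positive definite, $a(0,0)=0$ and $A(0,0)=\id$.

Call a function of $(t,y)$ \emph{admissible} if it is smooth and bounded, and each of its derivatives is bounded. The entries of $a$ and $A$ are admissible. Indeed, they and their derivatives are polynomials in the moments of $\mu_{t,y}$, whose support is a fixed compact set.

Take $\Gamma$ independent of $X$ and let
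\[
Y_t=tX+\sqrt t\,\Gamma .
\]
For $t>0$ the pair $(X,Y_t)$ has the log-concave density $(2\pi t)^{-n/2}f(x)e^{-|y-tx|^2/(2t)}$. Expanding the square, we see that $\mu_{t,y}$ is the law of $X$ given $Y_t=y$, and that the density of $Y_t$ is proportional to $e^{\Lambda(t,y)-|y|^2/(2t)}$. Pr\'ekopa's theorem \cite{Pr} states that the marginals of a log-concave density are log-concave. Hence
\begin{equation}\label{prekopa}
t\,\Vert A\Vert_{op}\leq1 .
\end{equation}
Moreover $a(t,Y_t)=\EE(X\mid Y_t)$ is the best approximation of $X$ in $L^2$ by a function of $Y_t$, so
\begin{equation}\label{limit}
\EE|X-a(t,Y_t)|^2\leq\EE|X-Y_t/t|^2=n/t .
\end{equation}

The evolution of the law of $Y_t$ is described by the operator
\[
\LL F=\partial_tF+\langle a,\nabla F\rangle+\tfrac12\Delta F .
\]

\begin{lemma}\label{monotone}
If $F$ is admissible and $\LL F\leq0$, then $\EE F(t,Y_t)\leq F(0,0)$ for all $t\geq0$.
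\end{lemma}

\begin{proof}
The function $t\mapsto\EE F(t,Y_t)$ is continuous on $[0,\infty)$. For $t>0$ its derivative is
\[
\EE\Bigl(\partial_tF+\langle X,\nabla F\rangle+\frac1{2\sqrt t}\langle\Gamma,\nabla F\rangle\Bigr),
\]
where the derivatives of $F$ are evaluated at $(t,Y_t)$. Conditioning on $Y_t$ replaces $X$ by $a$ in the second term. Gaussian integration by parts replaces the third term by $\frac12\Delta F$. The derivative is therefore $\EE\,\LL F(t,Y_t)\leq0$.
\end{proof}

We record how to compute with $\LL$. For smooth $F=(F_1,\dots,F_m)$ and $\varphi$, the chain rule reads
\begin{equation}\label{chain}
\LL\,\varphi(F)=\sum_i\partial_i\varphi(F)\,\LL F_i+\frac12\sum_{i,j}\partial_{ij}\varphi(F)\,\langle\nabla F_i,\nabla F_j\rangle .
\end{equation}
Next, the definition of $\Lambda$ gives $(\partial_t+\frac12\Delta)e^\Lambda=0$, that is, $\partial_t\Lambda+\frac12|\nabla\Lambda|^2+\frac12\Delta\Lambda=0$. Differentiating once and then twice in $y$ we get, entry by entry,
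\begin{equation}\label{evolution}
\LL a=0,\qquad\LL A=-A^2 .
\end{equation}
The parameter $\tau_n$ enters through the next lemma.

\begin{lemma}\label{trace}
For every integer $p\geq2$ we have $\LL\tr(A^p)\leq\frac12p^2\tau_n^2\tr(A^{p+1})$.
\end{lemma}

\begin{proof}
By the product rule and~\eqref{evolution},
\[
\LL\tr(A^p)=-p\tr(A^{p+1})+\frac p2\sum_{m=0}^{p-2}\sum_{k=1}^n\tr\bigl(A^m(\partial_kA)A^{p-2-m}(\partial_kA)\bigr).
\]
It suffices to bound each sum over $k$ by $\tau_n^2\tr(A^{p+1})$. Fix $(t,y)$. These sums do not depend on the orthonormal basis, so we may assume that $A(t,y)$ is diagonal, with entries $\lambda_1,\dots,\lambda_n$. Let $Z$ have law $\mu_{t,y}$, let $\xi=A^{-1/2}(Z-a)$ and let $T_{ijk}=\EE(\xi_i\xi_j\xi_k)$. Then $\partial_kA_{ij}=\sqrt{\lambda_i\lambda_j\lambda_k}\,T_{ijk}$, and the sum over $k$ equals
\[
\sum_{i,j,k}\lambda_i^{m+1}\lambda_j^{p-1-m}\lambda_k\,T_{ijk}^2 .
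\]
The arithmetic-geometric mean inequality gives
\[
\lambda_i^{m+1}\lambda_j^{p-1-m}\lambda_k\leq\frac{(m+1)\lambda_i^{p+1}+(p-1-m)\lambda_j^{p+1}+\lambda_k^{p+1}}{p+1}.
\]
As $T$ is symmetric in its three indices, the sum is at most $\sum_k\lambda_k^{p+1}\sum_{i,j}T_{ijk}^2$. Finally $\xi$ is isotropic and log-concave, so $\sum_{i,j}T_{ijk}^2\leq\tau_n^2$ for every $k$, by~\eqref{tau}.
\end{proof}

We can now define the correction term. Let $p=\lceil\log(n+1)\rceil$, so that $2\leq p\leq3\log n$, and set
\begin{equation}\label{defpsi}
N=p\,\tau_n^2\,\bigl(1+\tr(A^p)\bigr)^{1/p},\qquad\Psi=\frac N{1+tN}.
\end{equation}
Both $N$ and $1/t$ are upper bounds for $\Vert A\Vert_{op}$. The first is useful for small $t$ and the second for large $t$. The function $\Psi=(t+1/N)^{-1}$ is a smooth version of their minimum, which lets us treat all times at once.

\begin{proposition}\label{key}
The function $\Psi$ is positive and admissible, and it satisfies
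\[
\LL\Psi\leq-\tfrac38\Vert A\Vert_{op}^2,\qquad\Psi(0,0)\leq9\,\tau_n^2\log n .
\]
\end{proposition}

\begin{proof}
The function $S=(1+\tr(A^p))^{1/p}$ is admissible and at least $1$. So $t+1/N$ is bounded away from $0$ and has bounded derivatives, which shows that $\Psi$ is admissible. Also $\Psi(0,0)=p\tau_n^2(n+1)^{1/p}\leq3e\,\tau_n^2\log n$.

We have $\Vert A\Vert_{op}\leq S$ and hence $\tr(A^{p+1})\leq S^{p+1}$. Since $s\mapsto(1+s)^{1/p}$ is concave, \eqref{chain} and Lemma~\ref{trace} give
\[
\LL S\leq\tfrac1pS^{1-p}\,\LL\tr(A^p)\leq\tfrac12p\tau_n^2S^2 .
\]
In other words $\LL N\leq N^2/2$. Applying~\eqref{chain} to the pair $(t,N)$ we obtain
\[
\LL\Psi=\frac{\LL N-N^2}{(1+tN)^2}-\frac{t\,|\nabla N|^2}{(1+tN)^3}\leq-\frac12\Psi^2 .
\]
Lastly, by~\eqref{prekopa} and since $p\tau_n^2\geq8$,
\[
\frac{\Vert A\Vert_{op}}\Psi=t\Vert A\Vert_{op}+\frac{\Vert A\Vert_{op}}N\leq1+\frac18 .
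\]
This completes the proof, because $\frac12(\frac89)^2\geq\frac38$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

The passage from norms to functions with bounded Laplacian is valid for any random vector.

\begin{lemma}\label{smoothing}
Let $X$ be a square integrable random vector and let $D>0$. Assume that $\EE u(X)\leq u(0)+D$ for every smooth convex $u$ with $\Delta u\leq1$. If $\Vert\cdot\Vert$ is the gauge of a convex body containing $0$ in its interior, then
\[
\EE\Vert X\Vert\leq2\sqrt D\;\EE\Vert\Gamma\Vert .
\]
If $\Vert\cdot\Vert$ is a norm, the assumption is only needed for even $u$.
\end{lemma}

\begin{proof}
Put $w=\EE\Vert\Gamma\Vert$ and $u_r(x)=\EE\Vert x+r\Gamma\Vert$ for $r>0$. The function $u_r$ is smooth and convex, and it is even in the case of a norm. We have $u_r(0)=rw$, and $u_r(x)\geq\Vert x\Vert$ by Jensen's inequality. The triangle inequality gives $u_{r+h}\leq u_r+hw$ for $h>0$, so by the heat equation
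\[
r\,\Delta u_r=\partial_ru_r\leq w .
\]
Applying the assumption to $(r/w)u_r$ we get $\EE\Vert X\Vert\leq\EE u_r(X)\leq(r+D/r)\,w$. Take $r=\sqrt D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{additive}]
Suppose first that $X$ has compact support, and use the notation of Section~\ref{construction}. The Jacobian matrix of $a$ is $A$, and $\LL a=0$. Since $\nabla^2u$ is positive semidefinite with trace at most $1$, formula~\eqref{chain} gives
\[
\LL\,u(a)=\tfrac12\tr\bigl(A^2\,\nabla^2u(a)\bigr)\leq\tfrac12\Vert A\Vert_{op}^2 .
\]
By Proposition~\ref{key}, the admissible function $F=u(a)+\frac43\Psi$ thus satisfies $\LL F\leq0$. Lemma~\ref{monotone} yields
\[
\EE\,u\bigl(a(t,Y_t)\bigr)\leq\EE F(t,Y_t)\leq F(0,0)\leq u(0)+12\,\tau_n^2\log n .
\]
The function $u$ is Lipschitz on the support of $X$, which is convex and contains all the values of $a$. By~\eqref{limit}, the left-hand side tends to $\EE u(X)$ as $t\to\infty$.

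In general, condition $X$ on $\{|X|\leq R\}$, and let $m_R$ and $\Sigma_R$ be the mean and covariance of the conditioned vector. Its image $X_R$ under $x\mapsto\Sigma_R^{-1/2}(x-m_R)$ is isotropic, log-concave and compactly supported, so the inequality holds for $X_R$. As $R\to\infty$ we have $m_R\to0$ and $\Sigma_R\to\id$. Since $0\leq\nabla^2u\leq\id$, the function $u$ grows at most quadratically, and $\EE u(X_R)\to\EE u(X)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{additive}, Lemma~\ref{smoothing} applies with $D=12\,\tau_n^2\log n$, and $2\sqrt{12}<7$.
\end{proof}

\section{Application to vectors satisfying a Poincar\'e inequality}\label{application}

Here we combine Lemma~\ref{smoothing} with infimum convolution. For the classical links between this operation and functional inequalities, see Bobkov, Gentil and Ledoux \cite{BGL}.

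\begin{proof}[Proof of Proposition~\ref{poincare}]
Let $W=X-X'$, where $X'$ is an independent copy of $X$. Then $W$ is symmetric, and $\EE\Vert X\Vert\leq\EE\Vert W\Vert$ by Jensen's inequality. By tensorization of the variance, $W$ satisfies the Poincar\'e inequality with constant $2C_P$. In particular $\EE|W|^2\leq2C_Pn$.

Let $u$ be smooth, even and convex, with $\Delta u\leq1$. Put $v_0=u$ and
\[
v_s(x)=\min_z\Bigl(u(z)+\frac{|x-z|^2}{2s}\Bigr),\qquad s>0 .
\]
The minimizer $z$ is the unique solution of $z+s\nabla u(z)=x$. By the implicit function theorem, both $z$ and $v_s(x)=u(z)+\frac s2|\nabla u(z)|^2$ are smooth in $(s,x)\in[0,\infty)\times\RR^n$. Differentiating, with $H=\nabla^2u(z)$, we find
\[
\nabla v_s(x)=\nabla u(z),\qquad\partial_sv_s=-\tfrac12|\nabla v_s|^2,\qquad\nabla^2v_s(x)=H(\id+sH)^{-1}.
\]
As $H\geq0$ and $\tr H\leq1$, the eigenvalues of $\nabla^2v_s$ lie in $[0,1/(1+s)]$ and their sum is at most $1$. Hence $\Vert\nabla^2v_s\Vert_{HS}^2\leq1/(1+s)$. The map $\nabla v_s$ is odd, so $\nabla v_s(W)$ is centered. Applying the Poincar\'e inequality to each of its coordinates gives $\EE|\nabla v_s(W)|^2\leq2C_P/(1+s)$. Since $v_n(x)\leq u(0)+|x|^2/(2n)$, we conclude that
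\[
\EE u(W)=\EE v_n(W)+\frac12\int_0^n\EE|\nabla v_s(W)|^2\,ds\leq u(0)+C_P+C_P\log(n+1).
\]
It remains to apply Lemma~\ref{smoothing} to $W$.
\end{proof}

\begin{remark}
The KLS theorem \cite{BaK,BKL,SZ} states that isotropic log-concave vectors satisfy the Poincar\'e inequality with a universal constant. Together with Proposition~\ref{poincare} and $\tau_n\geq2$, it gives a second derivation of the inequality of Eldan and Lehec. That route rests on a deep result, whereas Sections~\ref{construction} and~\ref{proof} use only Pr\'ekopa's theorem.
\end{remark}

\end{document}
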